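\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\xim}{\xi_{\mathrm{Markov}}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Equivalence of the Markov Length and the Correlation Length in 1+1-D Directed Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Markov length, over which the conditional mutual information decays, controls whether a stochastic evolution can be undone locally. Simulations of the Domany--Kinzel model by Chen and Grover suggest that it is finite in the active phase and diverges at the directed-percolation transition with the correlation-length exponent. We prove a stronger statement: in the active steady state, $\xi_\perp/3\le\xim\le\Gamma\xi_\perp$, where $\xi_\perp$ is the ordinary correlation length and $\Gamma$ stays bounded on approaching the transition. The result covers the site and bond percolation lines of the model and the whole region between them. The upper bound holds for semi-infinite regions, and uniformly over the states visited during relaxation from the fully active state, including partially updated ones. It follows that the entire active phase in this region is locally reversible. The proof exchanges half of the noise history between two replicas that agree on the buffer, and it uses no small parameter or scaling hypothesis.
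\end{abstract}
\maketitle

\textbf{Introduction:}
One way to classify non-equilibrium states is to place two of them in the same phase when a short local evolution takes one to the other and can be undone gate by gate~\cite{coser,sanghsieh,sang}. The standard sufficient condition for such local reversibility involves the conditional mutual information (CMI), $I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC)$. It should decay exponentially in the width of the buffer $B$, with a decay length $\xim$ that remains bounded during the evolution. This condition is hard to verify, because conditioning can create correlations that are otherwise absent. Local noise can make the Markov length diverge while ordinary correlations remain short-ranged~\cite{lloyd,negari}.

Directed percolation (DP), the generic transition into an absorbing state~\cite{hinrichsen}, is a natural test of these ideas. Chen and Grover~\cite{chengrover} studied it with tensor networks on the site-percolation (Stavskaya) line of the Domany--Kinzel model~\cite{dk}. Taking $A$ and $C$ to be small, they found a finite Markov length at a representative point of the active phase. Near the transition their data collapse with an exponent $\nu\approx1.1$, consistent with the correlation-length exponent $\nu_\perp$.

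Several related results are known. Depoorter and Maes~\cite{maes} proved that at small noise the Stavskaya steady state is weakly Gibbsian, with an exponentially decaying potential. Wang, Liang and Yang~\cite{wang} derived a scaling form for the time-dependent CMI from a self-similarity ansatz and extended the critical simulations. Grover~\cite{grover} showed that the effective Hamiltonian $-\log P$ is long-ranged throughout the active phase. He also obtained exponential decay of the CMI at odd separations, in a quasi-stationary state in which only one of two sublattices is active. In that geometry $A$ and $C$ never both lie on the active sublattice. To our knowledge, finiteness of the Markov length of the active sublattice has not been proved throughout the phase, and no bound relating it to $\xi_\perp$ is available. Two questions therefore remain: (i) Is the whole active phase locally reversible, or does it contain a transition visible only to the CMI? (ii) Is $\xim$ an independent critical length?

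We establish the following.

(a) The Markov length is at most a constant times $\xi_\perp$ throughout the active phase. This holds for arbitrarily large $A$ and $C$, and at every stage of the evolution from the fully active state (Theorem~\ref{thm:upper}).

(b) Every active steady state is connected to a product state by a locally reversible circuit of polylogarithmic depth and range (Corollary~\ref{cor:rev}).

(c) In the steady state $\xim\ge\xi_\perp/3$, and both lengths diverge at the transition. Their ratio is bounded above and below, which excludes even a logarithmic difference between them (Theorem~\ref{thm:equiv}).

\medskip
\textbf{Domany--Kinzel Model:}
Each spin of an infinite chain is active ($\uparrow$) or inactive ($\downarrow$), and the two sublattices are updated alternately. A spin is set to $\downarrow$ with probability $1$, $p$ or $q$ when it has zero, one or two active neighbors, respectively. We work in the region
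\begin{equation}\label{eq:wedge}
0<p<1,\qquad p^2\le q\le p .
\end{equation}
Its edges are site DP ($q=p$, the line simulated in Ref.~\cite{chengrover}) and bond DP ($q=p^2$).

The evolution starts from the fully active state $\rho_\uparrow$. We write $\rho(t)$ for the distribution of the sublattice updated at step $t$, and $\rho(\infty)$ for its limit. An \emph{intermediate state} at step $t$ is the distribution of the whole chain after $t-1$ steps and any subset of the single-site gates of step $t$. These states enter the definition of local reversibility in Ref.~\cite{sang}.

Let $\eta_x=1$ for an active spin and $\eta_x=0$ otherwise. The \emph{active phase} is the part of the region~\eqref{eq:wedge} where $\theta=\langle\eta_x\rangle_{\rho(\infty)}>0$. A \emph{critical point} is a boundary point of the active phase within that region. For a function $f$ of the (even) separation $r$, define its decay length $\xi$ by
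\begin{equation}
\xi^{-1}=\liminf_{r\to\infty}\,\bigl[-r^{-1}\log f(r)\bigr].
\end{equation}
The correlation length $\xi_\perp$ is the decay length of $G(r)=\Cov(\eta_0,\eta_r)$ in $\rho(\infty)$. The Markov length $\xim$ is the decay length of $I(A:C|B)$ in $\rho(\infty)$, with $B$ the spins strictly between $0$ and $r$. One may take $A=\{0\}$ and $C=\{r\}$ as in Ref.~\cite{chengrover}, or take $A$ and $C$ to be the two half-lines outside $B$. Our bounds hold for both choices.

We use the usual percolation representation, drawn backward in time. Sites are pairs $(x,d)$ with $x+d$ even, where the \emph{depth} $d\ge0$ counts steps before step $t$. Each site has two downward edges, to $(x\pm1,d+1)$, and carries three independent \emph{bits}. Its site bit equals $1$ with probability $s_0$, and each of its two bond bits equals $1$ with probability $s_1$. An edge is \emph{open} if its bond bit and the site bit of its upper end both equal $1$. The choice
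\begin{equation}
s_1=2-\frac{1-q}{1-p},\qquad s_0=\frac{1-p}{s_1}
\end{equation}
reproduces the update rule, and Eq.~\eqref{eq:wedge} ensures $s_0,s_1\in(0,1]$. A site has no open edge with probability $q$.

The \emph{cluster} of a site consists of all sites reached from it by downward open paths. A spin is active exactly when its cluster reaches depth $t$, or is infinite in the case of $\rho(\infty)$. The spins of the state under study occupy the \emph{observed} sites. For $\rho(t)$ these form the row $d=0$. For an intermediate state they form the row $d=1$, together with one site of depth $0$ or $2$ in each remaining column.

\medskip
\textbf{CMI in the active phase (Local Reversibility):}
Our first result bounds the CMI uniformly in time and in the distance from the transition.

\begin{theorem}\label{thm:upper}
For every $q_0>0$ there is a constant $\Gamma$ with the following property. At every point of the active phase with $q\ge q_0$, one has $0<\xi_\perp<\infty$ and
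\begin{equation}\label{eq:upper}
I(A:C|B)\le \Gamma\,\xi_\perp\,e^{-r/(\Gamma\xi_\perp)}
\end{equation}
whenever $B$ is an interval of length $r$ and $A,C$ are the half-lines on its two sides. The bound holds in $\rho(\infty)$, and in $\rho(t)$ and every intermediate state for all $t\ge3$.
\end{theorem}

The intermediate states with $t\le2$ are exactly Markov with range two. Theorem~\ref{thm:upper} also covers the annular geometry $C_LB_LAB_RC_R$ used in Ref.~\cite{sang}, because the chain rule gives
\begin{equation}
I(A:C_LC_R|B_LB_R)\le I(C_L:AB_R|B_L)+I(C_LB_LA:C_R|B_R).
\end{equation}

The proof is in Appendices~\ref{app:perc}--\ref{app:lower}, and we outline it here. Draw two noise histories independently, conditioned on producing the same spins in $B$. Suppose their right halves can be exchanged across a vertical line without altering $B$. The exchange then trades their $C$ regions and leaves their $A$ regions fixed. The CMI is therefore small if such a line can be selected with high probability.

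We look for these lines inside inactive stretches of $B$ whose length is a fixed multiple of $\xi_\perp$. Such stretches keep a positive probability as the transition is approached. Once a path to the initial time has been revealed for each active spin, the remaining conditioning only favors closed edges. Each suitable stretch then permits an exchange with probability bounded below. A buffer of length $r$ offers of order $r/\xi_\perp$ attempts, which gives the rate in Eq.~\eqref{eq:upper}. The estimate is an average over $B$, so it is compatible with the long-range effective Hamiltonian of Ref.~\cite{grover}.

Exchanging parts of two replicas is the idea behind disagreement percolation~\cite{vdb}. Travers~\cite{travers} used special output words to couple hidden Markov chains and bound their conditional entropies. Here the hidden variable is a history of unbounded depth, and the estimates must remain uniform up to a critical point.

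\begin{corollary}\label{cor:rev}
Fix a point of the active phase.
\begin{enumerate}
\item Each gate of the evolution from $\rho_\uparrow$ is undone, on the state on which it acts, by a stochastic gate of range $r$ with total variation error at most $\Gamma e^{-r/(\Gamma\xi_\perp)}$. For a gate of step $t$, the same holds on a ring of even length $L\ge2r+4t+6$.
\item There is a finite $\tau$ such that $|\rho_\Lambda(t)-\rho_\Lambda(\infty)|_1\le\Gamma|\Lambda|e^{-t/\tau}$ for every finite region $\Lambda$.
\end{enumerate}
\end{corollary}

The second statement follows from classical percolation estimates~\cite{durrett} and is included for completeness. Take $r$ and the number of steps to be of order $\log^2L$. The evolution then reproduces $\rho(\infty)$ on every interval of length $L/2$ and is reversed gate by gate, both with errors smaller than any power of $1/L$. In this sense all active steady states lie in the phase of $\rho_\uparrow$, which answers question (i).

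\medskip
\textbf{CMI near the critical line (Divergent Markov Length):}
A long correlation length does not by itself force a long Markov length, as the Ising chain shows. In DP it does.

\begin{theorem}\label{thm:equiv}
At every point of the active phase with $q\ge q_0$,
\begin{equation}\label{eq:equiv}
\tfrac13\,\xi_\perp\le\xim\le\Gamma\,\xi_\perp ,
\end{equation}
where $\Gamma$ depends only on $q_0$. Both lengths tend to infinity along any sequence of active points that converges to a critical point.
\end{theorem}

On the line $p=q$ it follows that $\log\xim/\log\xi_\perp\to1$ as $p\uparrow p_c$. If either length has a critical exponent, the other has the same one. This answers question (ii).

The lower bound comes from a single configuration of the buffer, the fully inactive one. At a conditional cost that is subexponential in $r$, this configuration can be produced by noise lying outside the backward light cones of $A$ and $C$. The two spins then retain their unconditioned correlation $G(r)$. An inequality of van den Berg, H\"aggstr\"om and Kahn~\cite{bhk} shows that the other histories cannot cancel this contribution (Appendix~\ref{app:lower}).

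The order of limits matters. At a critical point $\theta=0$ (see Ref.~\cite{bg} and Lemma~\ref{lem:div}). For single-spin $A$ and fixed $B$, one therefore has $I(A:C|B)\le S(A)\to0$ as $t\to\infty$. The nonzero long-time value assumed in Ref.~\cite{chengrover} thus does not occur. The divergence in Theorem~\ref{thm:equiv} is obtained by taking $t\to\infty$ first and then approaching the transition.

Several problems remain open. We have not proved that $\nu_\perp$ exists, nor derived the power $|B|^{-2}$ in the critical scaling form of Refs.~\cite{chengrover,wang}. Outside the region~\eqref{eq:wedge} the representation used here is unavailable. It would also be interesting to know whether $\xim/\xi_\perp$ tends to a universal number, and whether the two lengths remain comparable in higher dimensions, where planarity is lost.

\appendix

\section{Percolation estimates that are uniform up to the critical line}\label{app:perc}

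This appendix constructs a width $w$ and a height $h$ for each active point. Beyond this scale, finite clusters have exponential tails. At this scale, activity can still be extinguished with probability bounded below. The approach follows the block constructions of Refs.~\cite{durrett,bg}, the study of correlation lengths in Ref.~\cite{dst}, and the crossing estimates for bond DP of Duminil-Copin, Tassion and Teixeira~\cite{dtt}. We give a direct proof because we need constants that are uniform over the region~\eqref{eq:wedge}.

Throughout the appendices, $\Gamma$ and $c$ are positive constants that may change from line to line and depend at most on $q_0$. In Lemmas~\ref{lem:block} and~\ref{lem:tail} they are absolute. We use three standard facts.

\emph{Harris inequality}~\cite{harris}. Two increasing, or two decreasing, functions of independent bits have nonnegative covariance. Hence, if a union of $N$ increasing events has probability $1-\delta$, one of them has probability at least $1-\delta^{1/N}$ (the square-root trick). Also, independent bits conditioned on a decreasing event can be coupled to lie below unconditioned bits.

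\emph{Planarity.} Two paths that exchange their left-right order meet at a site.

\emph{Extremal paths.} The event that $\gamma$ is the rightmost (or deepest) open crossing of a region depends only on $\gamma$ and on the edges to its right (or below it). We call this the examined side. Conditionally on this event and on the examined side, there is an unconditioned configuration whose open paths are also open in the actual configuration as long as they do not enter the examined side. To construct it, keep the unexamined bits and resample the others, noting that the site bits used by $\gamma$ equal $1$.

Let $H(w,h)$ be the probability of an open crossing of $[0,w]\times[0,h]$ from left to right. Let $V(w,h)$ be the probability of one from top to bottom. Below, $w\ge w_0=2^{14}$ is a power of two and $h$ is a multiple of four.

\begin{lemma}\label{lem:block}
Suppose that $H(w,h)\ge1-2\kappa$ and $V(12w,h)\ge1-2\kappa$, and put $g=w/128$. For $k\ge0$ and $i+k$ even there are increasing events, ``block $(i,k)$ is good,'' with the following properties. Each has probability at least $1-\Gamma\kappa^c$ and depends only on the bits in the box
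\[
[ig-\Gamma w,\,ig+\Gamma w]\times[kh/2,\,kh/2+h].
\]
A chain of good blocks $(i_0,0),\dots,(i_n,n)$ with $|i_{k+1}-i_k|=1$ yields an open path from depth $0$ to depth $(n+2)h/2$ inside the union of their boxes.
\end{lemma}

\begin{proof}
Call an event \emph{likely} if its probability is at least $1-\Gamma\kappa^c$. Every path below is required to stay within horizontal distance $\Gamma w$ of its start. Put $\sigma=2^{-12}w$. For any depths $d,d'\in[0,h]$, the square-root trick provides positions $a_0,a_d,a_{d'},a_h\in\sigma\mathbb Z$ such that the following is likely: a vertical crossing of $[0,12w]\times[0,h]$ passes within $\sigma$ of these positions at depths $0,d,d',h$. Fix one such choice and call the crossing a \emph{pinned path} for $(d,d')$. Its translates and mirror images are equally likely.

\emph{Step 1. It is likely that a path starts in $[-\Gamma w,0]\times\{0\}$ and reaches column $w/8$ by depth $h$.}
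If some pinned path has $|a_d-a_0|\ge w/4$ or $|a_{d'}-a_0|\ge w/4$, a translate of it or of its mirror image suffices. Otherwise, condition on the deepest left-right crossing $\gamma$ of $[0,w]\times[0,h]$, running from $(0,d)$ to $(w,d')$. In the unconditioned configuration, take the pinned path for $(d,d')$ translated to $a_0=w/2$. It lies to the right of $\gamma$ at depth $d$ and to its left at depth $d'$. Follow it until it first meets $\gamma$, and then follow $\gamma$ to column $w$. A translation gives the claim.

\emph{Step 2. It is likely that a path from $[-\Gamma w,\Gamma w]\times\{0\}$ to depth $h$ has net displacement at least $w/32-2\sigma$.}
This is immediate if some pinned path has $|a_h-a_0|\ge w/32$. Otherwise, condition on the rightmost path $\gamma$ of Step 1, stopped on first reaching column $w/8$, at depth $d$. Take the pinned path for $(d,d)$, reflected so that $a_d\le a_0$ and translated to $a_0=w/16$. It starts to the right of $\gamma$ and lies to its left at depth $d$. Follow $\gamma$ until their last meeting, and then follow the pinned path. The resulting path starts at $x\le0$ and ends at $x\ge w/32-\sigma$.

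\emph{Step 3. The blocks.}
Apply the square-root trick to Step 2 and translate. We obtain a likely path that passes within $\sigma$ of $-\Delta_1,0,\Delta_2$ at depths $0,h/2,h$, where $\Delta_1,\Delta_2\in\sigma\mathbb Z$ and $\Delta=\Delta_1+\Delta_2\ge124\sigma$. For even $k$, block $(i,k)$ is good if there is such a path shifted by $(ig,kh/2)$. For odd $k$, use the mirror image shifted by $(ig+(\Delta_2-\Delta_1)/2,\,kh/2)$.

Consider the position of the path of $(i\pm1,k+1)$ minus that of the path of $(i,k)$. At the two ends of their common range of depths, it equals $\pm g+\Delta/2$ and $\pm g-\Delta/2$, in some order and up to $2\sigma$. Since $g=32\sigma$, it changes sign, so the paths meet. Successive meetings occur in successive ranges of depth, so the paths concatenate.
\end{proof}

A \emph{line} will mean a vertical line between two columns. A \emph{half-plane cluster} is defined using only paths that do not cross a given line.

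\begin{lemma}\label{lem:tail}
There is an absolute constant $\kappa>0$ for which the hypothesis of Lemma~\ref{lem:block} implies the following. For every line $\lambda$ and every $n\ge1$, with probability at least $1-\Gamma e^{-cn}$:

(a) On each side of $\lambda$ there is an infinite open path that never crosses $\lambda$. It starts at depth $0$, at a distance between $nw$ and $2nw$ from $\lambda$.

(b) Suppose a site of depth at most $2$ within $2nw$ of $\lambda$ has a finite cluster, either in the plane or in its half-plane. Then that cluster stays at distance less than $4nw$ from $\lambda$ and has depth at most $\Gamma nh$.
\end{lemma}

\begin{proof}
First consider a straight tube of half-width $nw$, height $D$ and slope $|dx/dd|\le g/h$. We claim that it is crossed from top to bottom except with probability
\begin{equation}\label{eq:tube}
\Gamma(1+D/h)e^{-n}.
\end{equation}
We may assume $n$ is large. The blocks whose boxes fit between the sides of the tube form a band of width at least $2n$ and slope at most $1/2$ in the coordinates $(i,k)$. Suppose no good chain crosses this band. The boundary of the set reached from the top then contains a self-avoiding dual path from the left side to the right side. Each rightward step of this path crosses a link with a bad endpoint.

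If the dual path has $N$ steps, its net rightward displacement is at least $2n-N/2$. Hence $N\ge n$, and at least $N/4$ of its steps are rightward. The blocks have a bounded range of dependence, so a given dual path occurs with probability at most $(\Gamma\kappa^c)^{cN}$. There are at most $\Gamma(1+D/h)3^N$ such paths. This proves Eq.~\eqref{eq:tube} for small $\kappa$. We also take $\kappa$ small enough that blocks are good with probability at least $1/2$.

Measure $x$ from $\lambda$ and put $T_n=8nwh/g=1024nh$. By Eq.~\eqref{eq:tube}, except with probability $\Gamma e^{-cn}$ the following open paths exist for every $j\in\{n,2n,4n,\dots\}$:
\begin{itemize}
\item a path $U_j$ from depth $0$ to depth $2T_j$, inside $jw<x<2jw$;
\item a path $U'_j$ from $x<-jw$ at depth $T_j$ to $x>5jw$ at depth $2T_j$.
\end{itemize}
After its last crossing of $\lambda$, the path $U'_j$ meets $U_j$ and later meets $U_{2j}$. Thus every site of $U_j$ at depth at most $T_j$ has an infinite path in $x>0$. Together with the mirror image, this proves (a).

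Next take an open path in $x>0$ that starts as in (b). If it reaches $x\ge4nw$ by depth $2T_n=T_{2n}$, it meets $U_{2n}$, and so the half-plane cluster is infinite. If it reaches depth $2T_n$ without doing so, it meets $U'_n$ after the last crossing of $\lambda$ by $U'_n$. Following $U'_n$ then returns us to the first case. This proves (b) for half-plane clusters.

For clusters in the plane, repeat the construction on the inner sides of the lines at $x=\pm4nw$. The resulting infinite paths start outside $[-2nw,2nw]$, and a finite cluster cannot cross them. It is therefore confined to $|x|<4nw$. It is then a half-plane cluster for the line at $-4nw$, and the half-plane statement at scale $3n$ bounds its depth.
\end{proof}

\subsubsection*{Choice of scale}

Fix this $\kappa$. Let $h(w)$ be the smallest multiple of four with $H(w,h(w))>1-\kappa$. It is finite, nondecreasing in $w$, and at least $w$. Paths move by one column per step, so
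\begin{equation}\label{eq:Hclosed}
H(2w,h(w)+2)\le H(w,h(w)-4)\le1-\kappa .
\end{equation}
All clusters of $[0,w]\times\{0\}$ are finite if three crossings of height $h(w)$ are absent: the outward crossings of the two adjacent boxes of width $2w$, and the vertical crossing of $[-2w,10w]$. The Harris inequality gives
\[
\kappa^2\,[1-V(12w,h(w))]\le P(\text{all clusters of }[0,w]\times\{0\}\text{ are finite}).
\]
In the active phase the right side tends to zero as $w\to\infty$, by ergodicity under horizontal shifts.

From now on, $w$ is the \emph{smallest} admissible width with $V(12w,h(w))>1-\kappa$. We put $h=h(w)$ and $\hat h=h+2$. Lemmas~\ref{lem:block} and~\ref{lem:tail} apply at this scale. In addition,
\begin{equation}\label{eq:closed}
H(2w,\hat h)\le1-\kappa,\qquad V(6w,\hat h-2)\le1-\kappa_1,\qquad \kappa_1=\min(\kappa,q_0^{4w_0}).
\end{equation}
For $w>w_0$, the second bound follows from minimality and $h\ge h(w/2)$. For $w=w_0$, it follows by closing all edges that leave the top row of the box.

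We say that the segment $[0,w]$ is \emph{killed} if there is no outward crossing of $[-2w,0]\times[0,\hat h]$ or $[w,3w]\times[0,\hat h]$, and no vertical crossing of $[-2w,4w]\times[2,\hat h]$. The same term applies to its translates by multiples of $w$. Being killed is a decreasing event of probability at least $\kappa_1^3$. An open path that starts in a killed segment at depth at most $2$ stays within horizontal distance $3w$ of its start, and does not reach depth $\hat h$.

\begin{lemma}\label{lem:div}
At a critical point $\theta=0$, and $w\to\infty$ along any sequence of active points converging to it.
\end{lemma}

\begin{proof}
Suppose active points converge to a critical point with $w$ bounded. Then $h$ is bounded too, since $H(w,h)\to1$ as $h\to\infty$, locally uniformly in $(p,q)$. Pass to a subsequence with fixed $(w,h)$. By continuity, the hypothesis of Lemma~\ref{lem:block} holds in a neighborhood of the limit. Lemma~\ref{lem:tail}(a) makes this whole neighborhood active, a contradiction. The same argument with a constant sequence shows that a critical point is not active.
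\end{proof}

\section{Upper bound on the CMI}\label{app:upper}

This appendix proves Eq.~\eqref{eq:upper} with $w$ in place of $\xi_\perp$. The main step is the following approximate Markov property.

\begin{proposition}\label{prop:tv}
Consider $\rho(t)$ or an intermediate state, with $3\le t<\infty$. Let $B$ be an interval of $r$ columns and $b$ its spin configuration. Let $X$ consist of all observed spins and all bits to the left of $B$, and $Y$ of those to its right. Then the total variation distance between $P(X,b,Y)$ and $P(X|b)P(b)P(Y|b)$ is at most
\begin{equation}
\epsilon(r)=\Gamma e^{-cr/w}.
\end{equation}
\end{proposition}

We first treat $t\ge\hat h$. Sample $b$, and then sample two configurations of bits $\omega,\omega'$ independently given $b$. Each replica by itself has the unconditioned distribution. The two distributions in the proposition are those of $(X(\omega),b,Y(\omega))$ and $(X(\omega),b,Y(\omega'))$.

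\subsubsection*{Cells and cuts}

We will choose large integers $K$, $M$ and $\ell$, in this order and depending only on $q_0$, with $K<M<\ell$. Place $m=\lfloor(r-w)/(10\ell w)\rfloor$ adjacent \emph{cells} of $10\ell w$ columns in $B$, with central lines $\lambda_1,\dots,\lambda_m$ at positions in $w\mathbb Z+1/2$. We may assume $m\ge1$, and we continue the numbering of cells outside $B$. The \emph{window} and the \emph{core} of cell $j$ are the observed sites within $Kw$ and $Mw$ of $\lambda_j$, respectively.

Let $u_j^-$ and $u_j^+$ be the nearest active observed sites to the left and right of $\lambda_j$. The \emph{gap} consists of the observed sites strictly between them. Define the following events.
\begin{itemize}
\item $\mathcal N_j$: the window is inactive.
\item $\mathcal F_j$: the window is inactive and $u_j^\pm$ lie in the core.
\item $\mathcal L_j$ and $\mathcal R_j$: the site $u_j^-$, respectively $u_j^+$, has an open path to depth $t$ that does not cross $\lambda_j$.
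\end{itemize}
The event $\mathcal F_j$ is determined by $b$, and so are $u_j^\pm$ when it occurs. For fixed $b$ we treat these sites as fixed. Then $\mathcal L_j$ depends only on the bits to the left of $\lambda_j$, and $\mathcal R_j$ only on those to its right.

A \emph{hybrid} takes its bits to the left of $\lambda_j$ from either replica, and its bits to the right from either replica. There are four hybrids, including $\omega$ and $\omega'$. Let $\mathcal O_j$ be the event that, in all four, the clusters of the gap stay in cell $j$ and do not reach depth $\hat h$. It depends only on the bits in that cell.

Cell $j$ is a \emph{cut} if $\mathcal F_j$ and $\mathcal O_j$ hold, and both replicas satisfy $\mathcal L_j$ and $\mathcal R_j$. Let $\mathcal S_j$ exchange the bits of the two replicas to the right of $\lambda_j$. The event that $j$ is a cut is invariant under $\mathcal S_j$.

At a cut, a path from an observed site to the left of $u_j^-$ must meet the path supplied by $\mathcal L_j$ before it can cross $\lambda_j$. Such a site is therefore active exactly when it has a path to depth $t$ in the left half-plane. The same holds on the right, and the gap is inactive in every hybrid. Consequently, at a cut, $\mathcal S_j$ leaves $X$ and $b$ unchanged in each replica and exchanges $Y(\omega)$ with $Y(\omega')$.

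\subsubsection*{Selecting a cut}

The exchange $\mathcal S_j$ may change which other cells are cuts, so we cannot simply take the first one. We use a restart rule similar to that of Kuczek~\cite{kuczek}. Fix $b$ and test cell $1$. If a tested cell $j$ is a cut, stop and put $J=j$. Otherwise, test the first $j'>j$ for which the bits to the left of $\lambda_{j'}$ already exclude a cut at $j$, whatever the remaining bits are. Put $J=\infty$ if no cut is found among the cells $1,\dots,m$.

Whether $j$ is tested depends only on the bits to the left of $\lambda_j$. Hence $\{J=j\}$ is invariant under $\mathcal S_j$. The map $\mathcal S_j$ preserves the unconditioned measure of the pair, and on $\{J=j\}$ it preserves the condition that both replicas produce $b$. Thus $\mathcal S_J$ is a measure-preserving involution of $\{J<\infty\}$. It follows that the distance in Proposition~\ref{prop:tv} is at most $P(J=\infty)$.

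For $k\ge1$, let $\mathcal Z_{j,k}$ be the following event in one replica. Some site in the core of cell $j$ has a cluster, in the plane or in a half-plane of $\lambda_j$, that does not reach depth $t$ and whose greatest distance from $\lambda_j$ lies in $[4\ell wk,\,4\ell w(k+1))$. When this occurs for $1\le j\le m$, we call the cells $j-k,\dots,j+k$ \emph{spoiled}.

If some cut $i$ is unspoiled in both replicas, then $J\le i$. Indeed, otherwise some tested $j<i$ is not a cut, and the bits to the left of $\lambda_i$ do not reveal this. The only possible reason is that $\mathcal R_j$ fails in one replica, with the half-plane cluster of $u_j^+$ extending past $\lambda_i$. That would spoil $i$. It remains to show that an unspoiled cut exists with probability at least $1-\Gamma e^{-cm}$.

\subsubsection*{Estimates for one replica}

The event $\mathcal Z_{j,k}$ depends only on the cells $j-k,\dots,j+k$. Its probability is at most $\Gamma e^{-c\ell k}$, by Lemma~\ref{lem:tail}(b). Suppose at least $\delta m$ cells are spoiled. The covering lemma for intervals then gives a family of these events that occur on disjoint intervals, with $\sum(2k+1)\ge\delta m/3$ and hence $\sum k\ge\delta m/9$. The events in such a family are independent. Summing over families gives
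\begin{equation}\label{eq:spoil}
P(\text{at least }\delta m\text{ cells are spoiled})\le e^{-c\ell\delta m/18}\Bigl(1+\Gamma\sum_{k\ge1}e^{-c\ell k/2}\Bigr)^m\le e^{-m},
\end{equation}
once $\ell$ is large enough in terms of $\delta$.

Let $\mathcal D_j$ be the event that no open path at depths at most $\hat h$ runs inward from distance $Kw$ to distance $8w$ from $\lambda_j$. Put
\[
\mathcal G_j=\mathcal F_j\cap\mathcal L_j\cap\mathcal R_j\cap\mathcal D_j .
\]
Killing all segments that meet the window shows that $P(\mathcal N_j)\ge\delta_1:=\kappa_1^{3(2K+2)}$. We claim that
\begin{equation}\label{eq:good}
P(\mathcal G_j\,|\,\mathcal N_j)\ge3/4
\end{equation}
for suitable $K$ and $M$. There are three ways in which $\mathcal G_j$ can fail.

First, a path violating $\mathcal D_j$ crosses at least $\lfloor(K-10)/3\rfloor$ disjoint boxes of width $2w$. Both $\mathcal D_j$ and $\mathcal N_j$ are decreasing. Equation~\eqref{eq:closed} and the Harris inequality therefore give $P(\mathcal D_j^c|\mathcal N_j)\le\Gamma e^{-cK}$.

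Second, condition on $\mathcal N_j$, on $u_j^-$, and on the rightmost open path $\gamma$ from $u_j^-$ to depth $t$. The clusters of the inactive sites to the right of $u_j^-$ cannot meet $\gamma$. This conditioning therefore examines nothing to the left of $\gamma$. Apply Lemma~\ref{lem:tail}(a) with $n=K/3$ to the associated unconditioned configuration. With probability at least $1-\Gamma e^{-cK}$, it contains an infinite path $\pi$ that stays to the left of $\lambda_j$ and lies to the right of $u_j^-$ at the depth of that site. Taking the leftmost of $\gamma$ and $\pi$ at each depth gives an open path that realizes $\mathcal L_j$. Thus $P(\mathcal L_j^c|\mathcal N_j)\le\Gamma e^{-cK}$, and likewise for $\mathcal R_j$.

Third, every infinite path from depth $0$ passes through an observed site. By Lemma~\ref{lem:tail}(a) with $n=M/3$, we get $P(\mathcal F_j^c|\mathcal N_j)\le\Gamma e^{-cM}/\delta_1$. Choosing $K$ and then $M$ large proves Eq.~\eqref{eq:good}.

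Now set
\[
\delta_2=\kappa_1^{12(2M+2)},\qquad \delta=\delta_1\delta_2/40,\qquad \chi_j=2\cdot\mathbf 1_{\mathcal G_j}-\mathbf 1_{\mathcal F_j}.
\]
Equation~\eqref{eq:good} gives $\langle\chi_j\rangle\ge\delta_1/2$. Define $\chi_j^{\rm loc}$ in the same way, but replace ``reaches depth $t$'' by ``reaches depth $t$ or distance $4\ell w$ from $\lambda_j$'' for the clusters of the core. These variables depend on disjoint cells and are therefore independent. They equal $\chi_j$ unless some $\mathcal Z_{j,k}$ occurs, so their means exceed $\delta_1/3$ for large $\ell$. Hoeffding's inequality and Eq.~\eqref{eq:spoil} give
\[
\sum_{j=1}^m\chi_j\ge\delta_1m/4-2\delta m\ge\delta_1m/8,
\]
except with probability $\Gamma e^{-cm}$.

This bound applies to each replica separately. Since the replicas agree on $\mathcal F_j$,
\[
\mathbf 1_{\mathcal G_j}(\omega)\,\mathbf 1_{\mathcal G_j}(\omega')\ge\tfrac12\,[\chi_j(\omega)+\chi_j(\omega')].
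\]
Except with probability $\Gamma e^{-cm}$, at least $\delta_1m/8$ cells therefore satisfy $\mathcal G_j$ in both replicas. We call them \emph{candidates}.

\subsubsection*{From candidates to cuts}

Fix $b$, and consider the following events in one replica: the activity of each spin of $B$, and the events $\mathcal L_j$, $\mathcal R_j$ and $\mathcal D_j^c$ for each cell satisfying $\mathcal F_j$. Each asserts that some path in a fixed finite family is open. For $\mathcal D_j^c$ we take these paths inside the window columns of cell $j$. Order each family, and reveal its first open path or the fact that none is open.

Any outcome says that the revealed paths are open and that certain other paths are not. The bits not used by the revealed paths are thus independent bits conditioned on a decreasing event. Do this in both replicas, which determines the set of candidates. Conditionally on all the revealed information, we can then construct independent unconditioned configurations $\tilde\omega,\tilde\omega'$ that dominate $\omega,\omega'$ off their respective revealed paths.

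Let $\tilde{\mathcal O}_j$ be the event that every segment meeting the core of cell $j$ is killed in all four hybrids of $(\tilde\omega,\tilde\omega')$. Each hybrid has the unconditioned distribution, and all these requirements are decreasing. Hence $P(\tilde{\mathcal O}_j)\ge\delta_2$. These events are independent of one another and of the revealed information.

For a candidate $j$, we claim that $\tilde{\mathcal O}_j$ implies $\mathcal O_j$. Each revealed path either runs from an active spin of $B$ to depth $t$, or lies in another cell. Let $y$ be a site of the gap.

Suppose $y$ is within $4w$ of $\lambda_j$. By $\mathcal N_j$ and $\mathcal D_j$, no revealed path enters the box within $8w$ of $\lambda_j$ at depths at most $\hat h$. In this box, each hybrid of $(\omega,\omega')$ lies below the corresponding hybrid of $(\tilde\omega,\tilde\omega')$. The cluster of $y$ therefore stays within $3w$ of $y$ and does not reach depth $\hat h$.

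Suppose instead that $y$ is farther from $\lambda_j$. It is inactive in both replicas, so in each replica its cluster avoids the revealed paths that reach depth $t$. Domination again confines this cluster to within $3w$ of $y$ and to depths less than $\hat h$. It does not cross $\lambda_j$, so it is unaffected by replacing the bits on the other side. This proves the claim.

By a binomial tail bound, there are at least $\delta_1\delta_2m/16$ cuts, except with probability $\Gamma e^{-cm}$. By Eq.~\eqref{eq:spoil}, at most $2\delta m=\delta_1\delta_2m/20$ cells are spoiled in one replica or the other, with a similar exception. Hence $P(J=\infty)\le\Gamma e^{-cm}$, which proves Proposition~\ref{prop:tv} for $t\ge\hat h$.

\subsubsection*{Early times}

For $3\le t<\hat h$, let $w_t\le w$ be the smallest admissible width with $h(w_t)+2\ge t$. Then Eq.~\eqref{eq:closed} holds with $(w_t,t)$ in place of $(w,\hat h)$. The horizontal bound follows from Eq.~\eqref{eq:Hclosed}. For $w_t>w_0$, the vertical bound follows from $w_t/2<w$ and $t-2>h(w_t/2)$. For $w_t=w_0$, it follows by closing one row as before.

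Repeat the argument at this scale, with three simplifications. Take the gap to be the window, put $\mathcal F_j=\mathcal N_j$, and let $\mathcal L_j$ and $\mathcal R_j$ be the left and right parts of $\mathcal D_j$. These events now prevent paths starting outside the window from reaching $\lambda_j$ at any depth up to $t$. They therefore justify the exchange at a cut.

Lemma~\ref{lem:tail} is no longer needed. Equation~\eqref{eq:good} follows from the estimate on $\mathcal D_j$ alone. The bound $P(\mathcal Z_{j,k})\le\Gamma e^{-c\ell k}$ holds because the cluster must cross of order $\ell k$ disjoint boxes of width $2w_t$ and height $t$. The remaining steps are unchanged and give the bound $\Gamma e^{-cr/w_t}\le\Gamma e^{-cr/w}$. This completes the proof of Proposition~\ref{prop:tv}.

\subsubsection*{From total variation to CMI}

Let $a$ be the observed spin immediately to the left of $B$, and let $h_2$ be the binary entropy. We have $|h_2(x)-h_2(y)|\le h_2(|x-y|)$ and $h_2(x)\le2\sqrt x$. Concavity and Proposition~\ref{prop:tv} give
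\[
I(a:C|B)\le h_2\Bigl(\bigl\langle\,|P(a=1|B,C)-P(a=1|B)|\,\bigr\rangle\Bigr)\le2\sqrt{\epsilon(r)} .
\]
Number the spins of $A$ as $a_1,a_2,\dots$, moving away from $B$. Each set $Ba_1\cdots a_{k-1}$ is an interval of length at least $r+k-1$. The chain rule then gives
\begin{equation}\label{eq:upperw}
I(A:C|B)=\sum_{k\ge1}I(a_k:C|Ba_1\cdots a_{k-1})\le\Gamma w\,e^{-cr/w}.
\end{equation}
The bound is uniform in $t$. It passes to $\rho(\infty)$ for finite $A$ and $C$, and then to half-lines by taking the supremum. In particular, $\xim\le\Gamma w$.

\section{Lower bounds on the Markov and correlation lengths}\label{app:lower}

This appendix shows that $\xim\ge\xi_\perp/3$ and $\xi_\perp\ge cw$ in the steady state. Together with Eq.~\eqref{eq:upperw}, these bounds give
\begin{equation}\label{eq:chain}
cw\le\xi_\perp\le3\,\xim\le\Gamma w .
\end{equation}
Theorem~\ref{thm:upper} then follows from Eq.~\eqref{eq:upperw}, and Theorem~\ref{thm:equiv} from Eq.~\eqref{eq:chain} and Lemma~\ref{lem:div}.

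\subsubsection*{The Markov length}

Enlarging $A$ or $C$ cannot decrease the CMI, so we take $A=\{0\}$ and $C=\{r\}$. Let $E(r)$ be the probability that all spins of $B$ are inactive, an event we write as $B=0$. By the Harris inequality, this probability is supermultiplicative in the number of spins. Hence $E(r)=e^{-\mu r+o(r)}$ for some finite $\mu\ge0$.

We first show that $G(r)\le E(r)$. The probability that the clusters of $0$ and $r$ are finite and disjoint is at most $(1-\theta)^2$, because disjoint clusters are determined by disjoint sets of bits. If the clusters are finite and intersect, every sufficiently long path from $B$ meets one of them, so $B=0$. Thus $P(\eta_0=\eta_r=0)\le(1-\theta)^2+E(r)$, as claimed. It follows that
\begin{equation}\label{eq:mu}
\mu\le1/\xi_\perp .
\end{equation}

Let $E_\triangle(r)\le E(r)$ be the probability that all clusters of $B$ lie in the triangle $d<x<r-d$. We next show that
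\begin{equation}\label{eq:tri}
E_\triangle(r)=e^{-\mu r+o(r)} .
\end{equation}
Fix $n$. Choose $N$ so that, with probability at least $E(2n+2)/2$, the clusters of $n$ consecutive spins all have depth less than $N$. Close the edges of the spins within $2N+2n$ columns of either end of $B$. Cover the other spins by at most $r/(2n)$ groups of $n$, and impose the depth bound on each group. All these events are decreasing, and together they confine the clusters to the triangle. Thus
\[
E_\triangle(r)\ge q^{2N+2n+2}\,[E(2n+2)/2]^{r/(2n)} .
\]
Letting $r\to\infty$ and then $n\to\infty$ proves Eq.~\eqref{eq:tri}.

We now use the following part of Theorem~3 of Ref.~\cite{bhk}. \emph{Consider independent bond percolation on a directed graph, with arbitrary edge probabilities, and let $S$ and $T$ be disjoint sets of vertices. Let $\mathcal K$ be the set of edges lying on open paths that start in $S$. Conditionally on there being no open path from $S$ to $T$, any two increasing, or two decreasing, functions of $\mathcal K$ have nonnegative covariance.}

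Our model takes this form when each site is split into two vertices, joined by an edge carrying the site bit. Work first at finite $t>r$, with $S=B$ and $T$ the row at depth $t$. Given $B=0$ and $\mathcal K$, the edges leaving unreached vertices are still independent. Moreover, $\eta_0=1$ exactly when $0$ has an open path to $T$ that avoids the vertices reached from $B$. The conditional means of $\eta_0$ and $\eta_r$ are therefore decreasing functions of $\mathcal K$. By the quoted theorem, they have nonnegative covariance given $B=0$.

Given $\mathcal K$, the covariance of $\eta_0$ and $\eta_r$ is nonnegative by the Harris inequality. When $\mathcal K$ lies in the triangle, it equals the unconditioned covariance, since the triangle is disjoint from both backward light cones. The law of total covariance, followed by $t\to\infty$, gives
\[
\Cov(\eta_0,\eta_r\,|\,B=0)\ge\frac{E_\triangle(r)}{E(r)}\,G(r).
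\]
For two $\{0,1\}$-valued variables, Pinsker's inequality bounds the mutual information below by $8\,\Cov^2$. Keeping only the contribution of $B=0$, we obtain
\begin{equation}
I(A:C|B)\ge\frac{8E_\triangle(r)^2}{E(r)}\,G(r)^2=e^{-\mu r+o(r)}\,G(r)^2 .
\end{equation}
With Eq.~\eqref{eq:mu}, this gives $1/\xim\le\mu+2/\xi_\perp\le3/\xi_\perp$.

\subsubsection*{The correlation length}

Let $\Omega$ be the union of the boxes of the blocks $(k,k)$, $0\le k\le n$, from Lemma~\ref{lem:block}. With probability at least $2^{-n-1}$ all these blocks are good. An open path in $\Omega$ then runs from depth $0$ to depth $(n+2)h/2$.

Now set the bits in $\Omega$ to zero. In the resulting configuration, forbid horizontal crossings in both directions of the boxes $[iw,(i+2)w]\times[kh,(k+1)h]$. Also forbid vertical crossings of the boxes $[iw,(i+6)w]\times[kh,(k+1)h]$. Impose these conditions on the $O(n)$ boxes that lie within $20w$ horizontally and $3h$ vertically of $\Omega$. By Eq.~\eqref{eq:closed} and the Harris inequality, this event has probability at least $e^{-\Gamma n}$. It is independent of the bits in $\Omega$.

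On this event, a path that has left $\Omega$ and stays outside it moves less than $3w$ within each layer of height $h$. It also cannot traverse a whole layer. It therefore ends within $6w+1$ horizontally and $2h+1$ vertically of $\Omega$.

When both events occur, some top site of $\Omega$ has a finite cluster whose deepest sites lie at horizontal displacement $ng+O(w)$ and depth $nh/2+O(h)$. The number of choices for the top site and a deepest site is bounded independently of $n$. By translation invariance, there is a site $v=(x_n,d_n)$ with $x_n=ng+O(w)$ such that
\[
P(\text{the cluster of }0\text{ is finite and }v\text{ is one of its deepest sites})\ge a\,e^{-\Gamma n}.
\]
Here $a>0$, and $a',a''>0$ below, may depend on $(p,q)$ but not on $n$.

This event depends only on the bits at depths at most $d_n$. Independently, both sites below $v$ have infinite clusters with probability at least $\theta^2$. Hence, with probability at least $a\theta^2e^{-\Gamma n}$, the bits away from $v$ are such that $\eta_0=1$ exactly when $v$ has an open edge. By reflection, the same statement holds for $\eta_{2x_n}$.

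Call a bit \emph{pivotal} for an event if flipping it changes whether the event occurs. Since $0<q<1$, some bit $\beta$ of $v$ with nonzero variance is pivotal for ``$v$ has an open edge'' with positive probability. It is therefore pivotal for each of $\eta_0=1$ and $\eta_{2x_n}=1$ with probability at least $a'e^{-\Gamma n}$. Conditioning on $\beta$ and using the Harris inequality gives
\[
G(2x_n)\ge\mathrm{Var}(\beta)\,P(\beta\text{ pivotal for }\eta_0)\,P(\beta\text{ pivotal for }\eta_{2x_n})\ge a''e^{-2\Gamma n}.
\]
Letting $n\to\infty$ yields $1/\xi_\perp\le\Gamma/g$, that is, $\xi_\perp\ge cw$.

\section{The reverse circuit}\label{app:rev}

This appendix proves Corollary~\ref{cor:rev}. Consider a gate that updates the spin $a$, and let $P$ be the intermediate state just before it acts. Let $B_L$ and $B_R$ be the $r$ spins on either side of $a$. The reverse gate discards $a$ and resamples it from $P(a|B_LB_R)$.

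Let $X$ and $Y$ be the spins and bits beyond $B_L$ and $B_R$. Applying Proposition~\ref{prop:tv} to each buffer shows that their joint distribution with $B_LaB_R$ is within $2\epsilon(r)$ of
\[
P(X|B_L)\,P(B_L,a,B_R)\,P(Y|B_R).
\]
Resampling $a$ leaves this last distribution unchanged, so it changes $P$ by at most $4\epsilon(r)$. The forward gate alters only $a$. Its composition with the reverse gate therefore has error at most $4\epsilon(r)$, which is the claimed bound by Eq.~\eqref{eq:chain}. For $t\le2$ the reversal is exact once $r\ge2$. Errors of successive gates add, because stochastic maps contract total variation distance.

On a ring with $L\ge2r+4t+6$, use the bits of the infinite chain in $L$ columns centered on $a$. The ring spins in $B_LaB_R$, and those within distance $t$ of it, coincide with the spins of the infinite chain. All other ring spins depend only on bits outside $B_LaB_R$. The spins outside $B_LaB_R$ are thus a function of $(X,Y)$, and the same error bound applies.

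Finally, construct $\rho(t)$ and $\rho(\infty)$ from the same bits. A spin differs between them only if its cluster is finite and reaches depth $t$. By Lemma~\ref{lem:tail}(b), this has probability at most $\Gamma e^{-ct/h}$. A union bound over $\Lambda$ proves the second statement, with $\tau=h/c$.

\end{document}
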